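\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ }{\hfill$\Box$\bigskip}

\begin{document}

\title{The $Q$-index and the clique number: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note contains a short, self-contained proof of a theorem of de Abreu and
Nikiforov: for every graph $G$ with $n$ vertices and clique number $\omega$,
the signless Laplacian spectral radius $q(G)$ obeys the bound
\[
q(G)\leq2\left(1-1/\omega\right)n.
\]
The proof takes a weighted average of the eigenequations at the vertices of a
greedily chosen clique. It uses neither Tur\'{a}n's theorem nor the
Motzkin--Straus theorem, and it also identifies all cases of
equality.\bigskip

\textbf{Keywords: }\emph{signless Laplacian; $Q$-index; clique number; greedy
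partition.}

\textbf{AMS classification: }05C50
\end{abstract}

\section{Introduction}

Let $G$ be a graph with adjacency matrix $A$ and diagonal degree matrix $D$.
Its \emph{signless Laplacian} is $Q(G)=D+A$, and its $Q$\emph{-index} $q(G)$ is
the largest eigenvalue of $Q(G)$. The largest eigenvalue of $A$ is denoted by
$\mu(G)$.

Suppose that $G$ has $n$ vertices, $e(G)$ edges and clique number $\omega$. By
Tur\'{a}n's theorem, $2e(G)/n\leq(1-1/\omega)n$. Wilf \cite{Wil86} obtained the
stronger bound
\[
\mu(G)\leq\left(1-1/\omega\right)n,
\]
and Hansen and Lucas \cite{HaLu09} conjectured that it remains true with
$q(G)/2$, which is at least $\mu(G)$, on the left. The conjecture was settled
by de Abreu and Nikiforov \cite{AbNi13} and, independently, by He, Jin and
Zhang \cite{HJZ13}.

\begin{theorem}
\label{mth}Every graph $G$ with $n$ vertices and clique number $\omega$
satisfies
\begin{equation}
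q(G)\leq2\left(1-1/\omega\right)n. \label{main}
\end{equation}
\end{theorem}

In \cite{AbNi13}, an induction with several cases gives (\ref{main}) up to an
additive constant, which is then removed by a theorem on blow-ups. In
\cite{HJZ13}, the graph is symmetrized repeatedly until it is complete
multipartite, and earlier results on such graphs finish the argument. The
simplest previous proof that we know is due to Kannan, Kumar and Pragada
\cite[Section 2]{KKP26}. They split $Q(G)$ as $(D-A)+2A$, compare the first
term with the Laplacian of the complete graph, and bound the second by the
theorem of Motzkin and Straus \cite{MoSt65}:
\begin{equation}
\left\langle A\mathbf{x},\mathbf{x}\right\rangle \leq1-1/\omega\quad
\text{whenever }\mathbf{x}\geq0\text{ and }{\textstyle\sum_{u}}x_{u}=1.
\label{MS}
\end{equation}
The Cauchy--Schwarz inequality then gives (\ref{main}). This deduction is
brief, but it leaves all the combinatorics to (\ref{MS}), which is itself a
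strengthening of the Tur\'{a}n bound above.

Here we prove Theorem \ref{mth} with no such input. The whole calculation
consists of the displays (\ref{row}) and (\ref{sum}) below, and it needs only
the existence of a nonnegative eigenvector and the Cauchy--Schwarz inequality.
We do not modify the graph or optimize over vectors.

The partition that we use goes back to Erd\H{o}s's proof of Tur\'{a}n's
theorem \cite{Erd70}; see \cite{LiPe23} for a version adapted to $\mu(G)$. The
idea of picking a vertex with largest entry in an eigenvector of $Q(G)$ and
passing to its neighborhood appears in \cite{HJZ13}, where the graph and the
eigenvector change at every step. Our observation is that both can be kept
fixed, because the eigenequations at the chosen vertices already imply
(\ref{main}).

Section 2 constructs the partition, Section 3 deduces Theorem \ref{mth}, and
Section 4 describes the extremal graphs.\medskip

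Throughout, $V$ is the vertex set of $G$ and $\Gamma(v)$ is the neighborhood of
a vertex $v$. Thus the $v$th entry of $Q(G)\mathbf{x}$ is
$\sum_{u\in\Gamma(v)}(x_{v}+x_{u})$.

\section{A partition lemma}

Set $q=q(G)$. By the Perron--Frobenius theorem, $Q(G)$ has a nonnegative
eigenvector $\mathbf{x}$ to $q$, whether or not $G$ is connected. Fix one,
scaled so that $\sum_{u\in V}x_{u}=1$.

\begin{lemma}
\label{le}If $q\geq n$, then $V$ can be partitioned into $k\leq\omega$ sets
$V_{1},\ldots,V_{k}$ whose weights $s_{i}=\sum_{u\in V_{i}}x_{u}$ satisfy
\begin{equation}
(q-n)x_{u}+2s_{i}\leq1\quad\text{for all }i\text{ and all }u\in V_{i}.
\label{key}
\end{equation}
\end{lemma}

\begin{proof}
Pick a vertex $v_{1}$ with largest entry, and let $V_{1}$ consist of $v_{1}$
and its nonneighbors. Choose $v_{2}$ and $V_{2}$ in the same way among the
remaining vertices, and continue until none remain. The vertices
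$v_{1},\ldots,v_{k}$ so chosen form a clique, and hence $k\leq\omega$. The
vertex $v=v_{i}$ has no neighbor in $V_{i}$, and its entry is the largest
there, so
\begin{equation}
qx_{v}=\sum_{u\in\Gamma(v)}(x_{v}+x_{u})\leq nx_{v}+1-\sum_{u\in V_{i}}
(x_{v}+x_{u})\leq nx_{v}+1-2s_{i}. \label{row}
\end{equation}
This is (\ref{key}) for $u=v$. It follows for the other $u\in V_{i}$, since
$x_{u}\leq x_{v}$ and $q\geq n$.
\end{proof}

\section{Proof of Theorem \ref{mth}}

If $\omega=1$, then $q=0$. Otherwise the right side of (\ref{main}) is at least
$n$, so we may suppose that $q\geq n$. Multiply (\ref{key}) by $x_{u}$ and add
over all vertices $u$. Since $\sum_{u}x_{u}=\sum_{i}s_{i}=1$, the
Cauchy--Schwarz inequality gives
\begin{equation}
1\geq(q-n)\sum_{u\in V}x_{u}^{2}+2\sum_{i=1}^{k}s_{i}^{2}\geq\frac{q-n}
{n}+\frac{2}{k}\geq\frac{q}{n}-1+\frac{2}{\omega}, \label{sum}
\end{equation}
which is (\ref{main}).\hfill$\Box$

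\section{The extremal graphs}

The same two displays show when (\ref{main}) is tight. The following
characterization was suggested in \cite{AbNi13} and proved in \cite{HJZ13}.

\begin{theorem}
Let $\omega\geq2$. The bound (\ref{main}) is attained exactly by the complete
bipartite graphs when $\omega=2$, and exactly by the regular complete
$\omega$-partite graphs when $\omega\geq3$.
\end{theorem}

\begin{proof}
For each of the listed graphs, the vector of degrees is an eigenvector of
$Q(G)$ with eigenvalue $2(1-1/\omega)n$, so the bound is attained.

Conversely, let $q=2(1-1/\omega)n$. Then $q\geq n$ and (\ref{sum}) is tight
throughout, so $k=\omega$ and every $s_{i}$ equals $1/\omega$. In particular
$x_{v_{i}}>0$. Thus the instance $u=v_{i}$ of (\ref{key}) entered (\ref{sum})
with a positive multiplier, and both inequalities in (\ref{row}) must be tight.
The first gives $\Gamma(v_{i})=V\setminus V_{i}$, and the second shows that
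$\mathbf{x}$ is constant on $V_{i}$.

An edge inside $V_{i}$ would now form a clique of order $\omega+1$ with the
vertices $v_{j}$, $j\neq i$. Hence $\Gamma(u)\subseteq\Gamma(v_{i})$ for every
$u\in V_{i}$. As $x_{u}=x_{v_{i}}>0$, the eigenequations at $u$ and $v_{i}$
force $\Gamma(u)=\Gamma(v_{i})$. So $G$ is complete $\omega$-partite with
classes $V_{1},\ldots,V_{\omega}$.

Finally, if $\omega\geq3$, then $q>n$, and tightness in (\ref{sum}) also gives
$x_{u}=1/n$ for all $u$. Therefore $|V_{i}|=ns_{i}=n/\omega$ for every $i$.
\end{proof}

\textbf{Concluding remarks}\medskip

Lemma \ref{le} also yields the sharper bound $q(G)\leq q(T)$ of He, Jin and
Zhang \cite{HJZ13}. Here $\omega\geq2$, and $T$ is the complete
$\omega$-partite graph of order $n$ whose class sizes
$t_{1},\ldots,t_{\omega}$ differ by at most one.

Indeed, $T$ has a spanning complete bipartite subgraph, so $q(T)\geq n$ and we
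may suppose that $c=q-n>0$. Put $n_{i}=|V_{i}|$ for $i\leq k$, and $n_{i}=0$
for $k<i\leq\omega$. Adding (\ref{key}) over $u\in V_{i}$ gives
$(c+2n_{i})s_{i}\leq n_{i}$. Since $t/(c+2t)$ is concave for $t\geq0$,
\[
1\leq\sum_{i=1}^{\omega}\frac{n_{i}}{c+2n_{i}}\leq\sum_{i=1}^{\omega}
\frac{t_{i}}{c+2t_{i}}.
\]
Define $y_{u}=1/(c+2t_{i})$ for $u$ in the $i$th class of $T$. The last display
says that $\sum_{w}y_{w}\geq1$, whence
\[
\left(Q(T)\mathbf{y}\right)_{u}=(n-2t_{i})y_{u}+\sum_{w}y_{w}\geq
(n-2t_{i})y_{u}+1=qy_{u}.
\]
As $\mathbf{y}$ is positive, Rayleigh's principle gives $q(T)\geq q$.

\end{document}
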